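\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Zol}{\.{Z}o{\l}{\k{a}}dek}

\begin{document}
\title[Limit cycles of Lotka--Volterra and reversible centers]{The
infinitesimal Hilbert problem for Lotka--Volterra centers, and
reversible centers of cyclicity three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lotka--Volterra system, reversible center, Melnikov function,
pseudo-Abelian integral, Chebyshev system, total positivity}

\begin{abstract}
We solve the infinitesimal Hilbert sixteenth problem for real
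Lotka--Volterra systems in every degree. For each such system with a
center and each $n\geq2$, we find the exact maximal number of zeros of
the first Melnikov function under polynomial perturbations of degree
$n$. This number never exceeds $n$, and it equals $n$ for generic
exponents of the first integral, which need not be algebraic. The
Melnikov functions are spanned by the derivatives of one function,
whose Laplace transform is a quotient of gamma functions. The main step
is a strict inequality, valid in every order, for the Wronskians of such
derivatives. Transporting this inequality along the characteristics of
a hyperbolic equation, we also obtain the sharp bound three for the
cyclicity of the period annulus under quadratic perturbations on an
explicit two-parameter region of reversible quadratic centers.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Hilbert's sixteenth problem concerns the number of limit cycles of a
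planar polynomial vector field. Its infinitesimal version, due to
Arnold~\cite{Arnold}, asks how many limit cycles are created at first
order when an integrable system is perturbed.

Suppose that a polynomial system is defined by the form
$\mathcal V\,d\log H$, where $H$ is a first integral and $\mathcal V$
an inverse integrating factor, and that it has an annulus of periodic
orbits $\gamma_h\subset\{H=h\}$. Perturb it to
\begin{equation}\label{eq:pert}
\mathcal V\,d\log H+\varepsilon\omega=0,
\end{equation}
where $\omega$ is a one-form whose coefficients are real polynomials
of degree at most $n$. Up to a nonvanishing factor, the first-order
term of the displacement map is the Melnikov function
\[
M(h)=\oint_{\gamma_h}\frac{\omega}{\mathcal V}.
\]
If $M\not\equiv0$, its zeros, counted with multiplicity, bound the
number of limit cycles born in any compact subannulus. Each simple
zero produces a hyperbolic cycle. We write $\mathcal M_n$ for the
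vector space of these functions.

In the polynomial Hamiltonian case $M$ is an Abelian integral, and
Binyamini, Novikov and Yakovenko~\cite{BNY} gave an explicit general
bound for its number of zeros. Exact answers for all $n$ are rare.
Petrov~\cite{Petrov} found one for the cubic elliptic Hamiltonian.
Gavrilov and Iliev~\cite{GI} treated further systems whose
Picard--Fuchs equation has order two, including the Hamiltonian
triangle. For Darboux first integrals with irrational exponents the
level curves are transcendental, and Picard--Fuchs equations are not
available. There, Novikov~\cite{Novikov} and Bobie\'nski and
Marde\v si\'c~\cite{BM} proved that the number of zeros is locally
bounded under genericity assumptions.

The basic example with a Darboux first integral is the Lotka--Volterra
system
\begin{equation}\label{eq:LV}
\dot x=x(p_0+p_1x+p_2y),\qquad \dot y=y(q_0+q_1x+q_2y)
\end{equation}
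with real coefficients. If it has a center, then rescaling and possibly
interchanging $x$ and $y$ brings it to one of the following forms
(Section~\ref{subsec:normal}):
\[
\begin{array}{llll}
\text{(I)}&H=|x|^a|y|^b|z|^c,&\mathcal V=xyz,&
 a+b+c=1,\ abc>0,\\[2pt]
\text{(II)}&H=x^ay^be^{-x-y},&\mathcal V=xy,&a+b=1,\ a,b>0,\\[2pt]
\text{(III)}&H=x^{-1}y^be^{-(1+y)/x},&\mathcal V=x^2y,&0<b<1.
\end{array}
\]
Here $z=1-x-y$. In case (I), let $\nu$ be the number of distinct values
among $a,b,c$. Let $N$ be their least common denominator if all three
are positive rationals, and put $N=\infty$ otherwise. Define
\[
Z_n=\begin{cases}
n-3+\nu-\lfloor (n-2)/N\rfloor&\text{in case (I)},\\
n-1&\text{in case (II) with }a=b,\\
n&\text{in the remaining cases}.
\end{cases}
\]

\begin{theorem}\label{thm:main}
For every Lotka--Volterra system~\eqref{eq:LV} with a center and every
$n\geq2$, the space $\mathcal M_n$ has dimension $Z_n+1$, and each of
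its nonzero elements has at most $Z_n$ zeros on the period annulus,
counted with multiplicity. In particular, the maximal number of zeros
over all Lotka--Volterra centers is exactly $n$.
\end{theorem}

\begin{corollary}\label{cor:cycles}
For any $Z_n$ distinct periodic orbits of such a system, there is a
form $\omega$ of degree at most $n$ such that~\eqref{eq:pert} has, for
small $\varepsilon\ne0$, hyperbolic limit cycles tending to these
orbits as $\varepsilon\to0$.
\end{corollary}

The closest earlier results are \Zol's bound two for $n=2$
\cite[Theorem~5]{Zoladek} and the case $a=b=c$ in~\cite{GI}.

We next consider quadratic perturbations to all orders. The
\emph{cyclicity} of a period annulus is the largest number of limit
cycles that they can create near a compact subannulus. According to
\Zol's conjecture~\cite{Zoladek}, it is at most three for every
quadratic center. It equals two for generic Hamiltonian centers
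\cite{HI,Gavrilov,LZ}, and Meng and Zhao~\cite{MZ} have recently shown
that it equals three for the codimension-four centers $Q_4$.

The reversible centers form, in Loud's parameters, the family
\begin{equation}\label{eq:Loud}
\dot x=xy,\qquad \dot y=Fy^2-(x-1)+D(x-1)^2 .
\end{equation}
It meets the Hamiltonian class along $F=-1/2$, the Lotka--Volterra
class along $D+F=0$, and $Q_4$ at $(D,F)=(0,1/3)$ and $(-1,2)$. The
sharp results for the whole annulus that we know in the literature
concern points or curves in the $(D,F)$-plane, mostly with elliptic
level curves; see~\cite{ILY,GGI} and the references in~\cite{MZ}.
We treat the open region
\[
\mathcal U=\{(D,F):\ |F|<1/2,\ D>\max(0,-F)\}.
\]
It contains the entire open segment of the line $5D+3F=1$ between the
Hamiltonian triangle $(1/2,-1/2)$ and the $Q_4$ center $(0,1/3)$.

\begin{theorem}\label{thm:rev}
For every $(D,F)\in\mathcal U$, the period annulus of~\eqref{eq:Loud}
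around $(1,0)$ has cyclicity at most three under quadratic
perturbations. The cyclicity equals three at all points with
$5D+3F<1$ in a neighborhood of the above segment.
\end{theorem}

We do not prove \Zol's conjecture for all reversible centers.
Also, Theorem~\ref{thm:main} concerns first-order Melnikov functions,
and it does not cover generalized Lotka--Volterra centers with complex
invariant lines.

Both theorems rest on one Wronskian inequality,
Theorem~\ref{thm:W}. It belongs to the theory of total
positivity~\cite{Karlin} and concerns convolutions of exponentials with
densities of Bondesson's class~\cite{Bondesson}. Convolutions of this
kind, and the function counting the poles and zeros of their
transforms, appear in the work of Simon~\cite{Simon},
Kwa\'snicki~\cite{Kw} and Kwa\'snicki and Simon~\cite{KS}. These
authors count sign changes of individual derivatives, whereas we need
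arbitrary linear combinations of derivatives. As in~\cite{MZ}, we prove
the inequality by ruling out a first zero. Our first zero is taken
along a convolution semigroup, which lets us treat all orders at once.

Section~\ref{sec:reduction} reduces Theorem~\ref{thm:main} to two
statements. After the preliminaries of Section~\ref{sec:prelim}, they
are proved in Sections~\ref{sec:Laplace} and~\ref{sec:positive}.
Section~\ref{sec:rev} deals with reversible centers, and
Section~\ref{sec:proofs} completes the proofs.

\section{Reduction and outline of the proof}\label{sec:reduction}

We derive the normal forms, describe $\mathcal M_n$ in terms of a
single function, and state the inequality for its Wronskians.

\subsection{Normal forms}\label{subsec:normal}

A center of~\eqref{eq:LV} lies off the axes, so we may place it at
$(1,1)$. The system becomes
\[
\dot x=x\bigl(A(x-1)+B(y-1)\bigr),\qquad
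\dot y=y\bigl(C(x-1)-A(y-1)\bigr),
\]
with $\delta=-A^2-BC>0$. If $A=0$, separation of variables gives (II).
If $B=-A$, the variables $1/x$ and $y/x$ separate, and we obtain (III).
The case $C=A$ is symmetric. In all other cases
\[
x^\alpha y^\beta\bigl(1-\alpha(x-1)-\beta(y-1)\bigr),\qquad
\alpha=\frac{A(A-C)}\delta,\quad \beta=\frac{A(A+B)}\delta,
\]
is a first integral. Since $1+\alpha+\beta=(A+B)(A-C)/\delta$, we have
$\alpha\beta(1+\alpha+\beta)>0$. This gives (I) with
$(a,b,c)=(\alpha,\beta,1)/(1+\alpha+\beta)$.

After a permutation of $x,y,z$, case (I) splits in two. In case
(I$^+$), $a,b,c>0$ and the annulus fills the triangle $x,y,z>0$. In
case (I$^-$), $a,b<0$ and it fills the quadrant $x,y<0$. In cases (II)
and (III) it fills the positive quadrant. Indeed, if $H_c$ is the value
of $H$ at the center, then
\[
t=|\log(H/H_c)|
\]
is a proper function on the stated domain, and the center is its only
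critical point. From now on $t\in(0,\infty)$ labels the periodic orbits.

\subsection{Reduction to the derivatives of one function}

We write $\widehat f(s)=\int_0^\infty e^{-st}f(t)\,dt$ for large real
$s$.

\begin{definition}\label{def:gamma}
A \emph{gamma quotient of order} $\mu\in\{2,3,\ldots\}$ is a function
\[
\frac{C^sR(s)}{\Gamma_0(s)}\prod_{i=1}^r\Gamma(a_is+\alpha_i),
\qquad C>0,\quad a_i>0,\quad \alpha_i\in\mathbb R,
\]
which is asymptotic to a positive multiple of $s^{-\mu}$ as
$s\to+\infty$ and satisfies the following conditions, with
$a_0=a_1+\cdots+a_r$.
\begin{enumerate}
\item Either $r\leq3$ and $\Gamma_0(s)=\Gamma(a_0s+\alpha_0)$ with
$\alpha_0$ real, in which case we put $x_*=-\alpha_0/a_0$; or $r\leq2$
and $\Gamma_0(s)=s^{a_0s+\alpha_0}$ with $\alpha_0\geq0$, in which case
we put $x_*=0$.
\item $R$ is a real rational function whose poles lie in
$[x_*,\infty)$ and whose zeros are cancelled by poles of
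$\prod_{i}\Gamma(a_is+\alpha_i)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:space}
There is a function $f$ such that $\widehat f$ is a gamma quotient of
order $Z_n+2$ and $f,f',\ldots,f^{(Z_n)}$ is a basis of $\mathcal M_n$.
\end{proposition}

\subsection{The Wronskian inequality}

Let $W$ denote the Wronskian, and put
\[
\Delta_j(f)=W(f,f',\ldots,f^{(j-1)}),\qquad \Delta_0(f)=1,\qquad
\epsilon_j=(-1)^{j(j-1)/2}.
\]

\begin{theorem}\label{thm:W}
If $f$ is continuous and $\widehat f$ is a gamma quotient of order
$\mu$, then $\epsilon_j\Delta_j(f)>0$ on $(0,\infty)$ for
$j=1,\ldots,\mu$.
\end{theorem}

Theorem~\ref{thm:main} follows from these two statements and the
Wronskian criterion below. In the proof of Theorem~\ref{thm:rev},
Theorem~\ref{thm:W} gives the Chebyshev property on the boundary
$D=\max(0,-F)$ of $\mathcal U$. A second first-zero argument carries it
into the interior.

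\section{Preliminary results}\label{sec:prelim}

\subsection{Chebyshev systems and Wronskian identities}

A tuple of real analytic functions $(f_1,\ldots,f_m)$ is an
\emph{ECT-system} on an interval if, for each $j\leq m$, every
nontrivial combination of $f_1,\ldots,f_j$ has at most $j-1$ zeros
there, counted with multiplicity.

\begin{lemma}[{\cite[Lemma~2.3]{GMV}}]\label{lem:ECT}
The tuple is an ECT-system if and only if none of the Wronskians
$W(f_1,\ldots,f_j)$, $1\leq j\leq m$, vanishes on the interval.
\end{lemma}

We use two classical identities. For a possibly empty tuple $C$ of
functions,
\begin{gather}
\left(\frac{W(C,v)}{W(C,u)}\right)'
 =\frac{W(C)\,W(C,u,v)}{W(C,u)^2},\label{eq:Jacobi}\\
W(C,u)W(C,v,w)-W(C,v)W(C,u,w)+W(C,w)W(C,u,v)=0.\label{eq:Plucker}
\end{gather}

\subsection{A class of convolutions}

\begin{definition}
For $m\geq0$, let $\mathcal C_m$ be the class of continuous functions
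$f$ on $(0,\infty)$ with
\begin{equation}\label{eq:class}
\widehat f(s)=\frac{\Phi(s)}{(s-x_1)\cdots(s-x_m)},\qquad
\Phi(s)=s^{-\beta}e^{\widehat\rho(s)},
\end{equation}
where $x_1\geq\cdots\geq x_m$ are real, $\beta>0$,
$\rho\in C^\infty[0,\infty)$, and
\begin{equation}\label{eq:ell}
\ell(t):=\frac\beta t+\rho(t)=\int_{-\infty}^{x_m}\varphi(x)e^{xt}\,dx
\end{equation}
for some bounded measurable $\varphi\geq0$. If $m=0$, the upper limit
may be any real number.
\end{definition}

Note that $(s-x)^{-1}=s^{-1}e^{\widehat\rho_x(s)}$ with
$\rho_x(t)=(e^{xt}-1)/t$. Thus dividing $\Phi$ by $s-x$ adds the
indicator function of $(-\infty,x]$ to $\varphi$. Expanding the
exponentials in convolution powers, we may write
$\widehat f=s^{-\mu}(1+\widehat g)$ with $\mu=m+\beta$ and
$g\in C^\infty[0,\infty)$. Hence
\begin{equation}\label{eq:origin}
f(t)=t^{\mu-1}\left[\frac1{\Gamma(\mu)}+\frac t{\Gamma(\mu+1)}
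 \left(g(0)+t\int_0^1(1-v)^\mu g'(tv)\,dv\right)\right].
\end{equation}
In particular, $p(s)\widehat f(s)$ is the transform of $p(\partial_t)f$
for every polynomial $p$ of degree at most $m$. For $m\geq1$ and
$f\in\mathcal C_m$ these remarks give
\begin{equation}\label{eq:lower}
f\in\mathcal C_{m-1},\qquad
f'-xf\in\mathcal C_{m-1}\quad\text{for all }x\leq x_m .
\end{equation}
In the second assertion $\varphi$ gains the indicator function of
$(x,x_m]$.

\begin{lemma}\label{lem:gamma}
If $f$ is continuous and $\widehat f$ is a gamma quotient of order
$\mu$, then a positive multiple of $f$ lies in $\mathcal C_{\mu-1}$.
\end{lemma}

\begin{proof}
From $(\log\Gamma)''(s)=\sum_{j\geq0}(s+j)^{-2}$ we get
$(\log\widehat f\,)''=\int(s-x)^{-2}\,d\tau(x)$, where $\tau$ is the
following signed measure. It has a unit mass at each pole of
$R\prod_i\Gamma(a_is+\alpha_i)$, counted with multiplicity. In the
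first case of Definition~\ref{def:gamma} we subtract a unit mass at
each pole of $\Gamma_0$. In the second we add a mass $\alpha_0$ at $0$
and subtract $a_0\,dx$ on $(-\infty,0)$.

Put $\psi(x)=\tau([x,\infty))$. This function is bounded, because
$a_0=\sum_{i\geq1}a_i$. On $(x_*,\infty)$ it is integer valued and
nonincreasing. The function $\Gamma(a_is+\alpha_i)$ has more than
$-a_ix-\alpha_i$ poles in $[x,\infty)$. Let
$\theta=\alpha_0-\sum_{i\geq1}\alpha_i-\deg R$, where $\deg R$ is the
order of growth of $R$ at infinity, and let $x\leq x_*$.

In the first case $\Gamma_0$ has at most $1-a_0x-\alpha_0$ poles in
$[x,\infty)$, so $\psi(x)>\theta-1$. Stirling's formula gives
$\mu=\theta+(r-1)/2\leq\theta+1$, and $\psi(x)$ is an integer. In the
second case $\psi(x)>\theta$ and $\mu=\theta+r/2\leq\theta+1$. In both
cases,
\[
\psi(x)\geq\mu-1\qquad(x\leq x_*).
\]
For $1\leq j\leq\mu-1$, let $x_j$ be the largest $x\geq x_*$ with
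$\psi(x)\geq j$. Then
$\varphi=\psi-\sum_j\mathbf 1_{(-\infty,x_j]}$ is nonnegative and
vanishes to the right of $x_{\mu-1}$.

Define $\ell$ by the integral in~\eqref{eq:ell}, and put
$\Phi=\widehat f\prod_j(s-x_j)$. We have
\[
t\ell(t)=\int e^{xt}\,d\tau(x)-\sum_je^{x_jt}.
\]
Each gamma factor contributes $\pm e^{-\alpha_it/a_i}/(1-e^{-t/a_i})$,
and the continuous part of $\tau$ contributes $-a_0/t$. The poles at
$t=0$ cancel, so $t\ell(t)$ is analytic on $[0,\infty)$. Finally,
$-\Phi'/\Phi$ is the Laplace transform of $t\ell(t)$, since the two
functions have the same derivative and vanish at $+\infty$. Thus $\Phi$
has the form in~\eqref{eq:class} up to a positive factor, and its order
at infinity gives $\beta=1$.
\end{proof}

\subsection{Spans of products}

Let $(x)_k=\Gamma(x+k)/\Gamma(x)$, and let $\mathcal P_d$ be the space
of real polynomials in $\sigma$ of degree at most $d$. Take affine
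functions $\lambda_1,\lambda_2,\lambda_3$ of $\sigma$ which are
nonconstant and have a nonconstant sum. For
$k\in\mathbb Z_{\geq0}^3$ put $\Pi_k=\prod_i(\lambda_i)_{k_i}$. Call $k$
\emph{resonant} if the three functions $\lambda_i+k_i$ have a common
root $\sigma_k$. Summing them shows that each level
$|k|=k_1+k_2+k_3$ contains at most one resonant index.

\begin{lemma}\label{lem:span}
The products $\Pi_k$ with $|k|=d$ and $k$ nonresonant span the space of
polynomials in $\mathcal P_d$ which vanish at $\sigma_k$ for every
resonant $k$ with $|k|\leq d$.
\end{lemma}

\begin{proof}
Let $V_d$ be the span of all products of level $d$, and $U_d$ the span
of the nonresonant ones. Suppose that $k^*$ is resonant of level $d$.
Every other index of this level has some $k_i>k_i^*$, so its product
vanishes at $\sigma_{k^*}$, whereas $\Pi_{k^*}$ does not. Hence
$U_d=\{p\in V_d:p(\sigma_{k^*})=0\}$.

It remains to see, by induction from $V_0=\mathbb R$, that $V_d$
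consists of the elements of $\mathcal P_d$ vanishing at the resonant
roots of levels below $d$. For nonresonant $k$ the functions
$\lambda_i+k_i$ span $\mathcal P_1$. If level $d$ has no resonant index,
then $V_{d+1}$ is spanned by $\mathcal P_1V_d$. Otherwise it is spanned
by $\mathcal P_1U_d$ and $(\sigma-\sigma_{k^*})\Pi_{k^*}$, and so equals
$(\sigma-\sigma_{k^*})V_d$.
\end{proof}

\section{Laplace transforms of the Melnikov functions}\label{sec:Laplace}

In this section we prove Proposition~\ref{prop:space}. For a one-form
$\eta$, Fubini's theorem gives
\begin{equation}\label{eq:Fubini}
\int_0^\infty e^{-st}\oint_{\gamma_t}\eta\;dt
 =\pm\iint(H/H_c)^{\sigma}\,d\log H\wedge\eta .
\end{equation}
Here $\sigma=-s$ in case (I$^-$) and $\sigma=s$ otherwise, and the sign
does not depend on $\eta$. All integrals below converge absolutely for
large $s$. We shall show that the transforms of the elements of
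$\mathcal M_n$ are exactly the products of $\mathcal P_{Z_n}$ with one
gamma quotient of order $Z_n+2$. The proposition then follows from
Lemma~\ref{lem:gamma} and~\eqref{eq:origin}.

\subsection{Three invariant lines}

In case (I), let $E(\sigma)=\iint H^\sigma\,dx\,dy/(xyz)$. Dirichlet's
integral gives
\[
E=\frac{\Gamma(as)\Gamma(bs)\Gamma(cs)}{\Gamma(s)}
\ \text{ in case (I$^+$)},\qquad
E=\frac{\Gamma(|a|s)\Gamma(|b|s)\Gamma(s+1)}{\Gamma(cs+1)}
\ \text{ in case (I$^-$)}.
\]
In both cases, with $l=i+j+k$, it also gives
\[
\iint H^\sigma x^iy^jz^k\,\frac{dx\,dy}{xyz}
 =E(\sigma)\,\frac{(a\sigma)_i(b\sigma)_j(c\sigma)_k}{(\sigma)_l}.
\]
We have $d\log H\wedge d\log x=(cy-bz)\,dx\wedge dy/(xyz)$. Hence, for
$i,j,k\geq-1$ and $l\leq n-2$, the double integral
in~\eqref{eq:Fubini} with $\eta=x^iy^jz^k\,d\log x$ equals
\begin{equation}\label{eq:monomial}
(cj-bk)\,P_{ijk}(\sigma)\,E_n(\sigma),
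\end{equation}
where
\begin{align*}
P_{ijk}&=(a\sigma-1)_{i+1}(b\sigma-1)_{j+1}(c\sigma-1)_{k+1}
 (\sigma+l+1)_{n-2-l}\in\mathcal P_{n+1},\\
E_n&=\frac{H_c^{-\sigma}E(\sigma)}
 {(a\sigma-1)(b\sigma-1)(c\sigma-1)(\sigma)_{n-1}}.
\end{align*}
For $d\log y$ the first factor in~\eqref{eq:monomial} is $ak-ci$.

The forms $\omega/(xyz)$ are spanned by $x^iy^jz^{-1}d\log x$ with
$i\geq0$, $j\geq-1$, $i+j\leq n-1$, and by the forms obtained on
interchanging $x$ and $y$. So the transforms of $\mathcal M_n$ form a
space $E_n\mathcal S$ with $\mathcal S\subset\mathcal P_{n+1}$.

Let $\mathcal R$ be the set of $r\in\{0,\ldots,n-2\}$ for which
$ar,br,cr$ are nonnegative integers. It has $1+\lfloor(n-2)/N\rfloor$
elements. Put $g=\prod_{r\in\mathcal R}(\sigma+r)$, and let $e$ be the
greatest common divisor of
\begin{equation}\label{eq:three}
(a\sigma-1)(b\sigma-1),\qquad(b\sigma-1)(c\sigma-1),\qquad
(c\sigma-1)(a\sigma-1).
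\end{equation}
Then $\deg e=3-\nu$, the polynomials~\eqref{eq:three} span
$e\mathcal P_{\nu-1}$, and $g$ and $e$ are coprime.

\begin{lemma}
$\mathcal S=ge\,\mathcal P_{Z_n}$.
\end{lemma}

\begin{proof}
Let $r\in\mathcal R$. If $P_{ijk}(-r)\neq0$, then $i\leq ar$,
$j\leq br$, $k\leq cr$ and $l\geq r$. This forces $(i,j,k)=r(a,b,c)$,
in which case $cj-bk=ak-ci=0$. So $g$ divides every element of
$\mathcal S$.

If at most one index is $-1$, then $e$ divides $P_{ijk}$. For a
spanning form with $j=k=-1$, the constant in~\eqref{eq:monomial} is
$b-c$. If this is nonzero, then $e$ divides $a\sigma-1$, which divides
$P_{ijk}$. The case $i=k=-1$ is symmetric. As $\deg(ge)=n+1-Z_n$, we
obtain $\mathcal S\subset ge\,\mathcal P_{Z_n}$.

Conversely, let $i,j\geq0$, $k\geq-1$ and $l=n-2$. Both
$x^iy^jz^kd\log x$ and $x^iy^jz^kd\log y$ have the form $\omega/(xyz)$
with $\deg\omega\leq n$. Therefore
\[
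(a\sigma-1)(b\sigma-1)\,(a\sigma)_i(b\sigma)_j(c\sigma-1)_{k+1}
\in\mathcal S
\]
unless $(i,j,k)$ is a multiple of $(a,b,c)$. Apply
Lemma~\ref{lem:span} to $a\sigma$, $b\sigma$, $c\sigma-1$ with $d=n-1$.
An index $(i,j,k+1)$ of any level is resonant exactly when
$(i,j,k)=l(a,b,c)$, and its root is then $-l$. This cannot happen with
$k=-1$: the value $l=-1$ would give $i=j=0$, the value $l=0$ would give
$k=0$, and $l>0$ would give $abc<0$. So the resonant roots are those of
$g$, and $\mathcal S$ contains
$(a\sigma-1)(b\sigma-1)\,g\,\mathcal P_{n-1-\deg g}$. Permuting $x,y,z$
and adding the three spaces gives the reverse inclusion.
\end{proof}

Up to a constant factor, $H_c^\sigma geE_n$ equals
\[
g(s)e(s)\frac{\Gamma(as-1)\Gamma(bs-1)\Gamma(cs-1)}{\Gamma(s+n-1)}
\]
in case (I$^+$), and
\[
s\,e(-s)\frac{\Gamma(|a|s-1)\Gamma(|b|s-1)\Gamma(s+2-n)}{\Gamma(cs+2)}
\]
in case (I$^-$). The zeros of the polynomial factors are cancelled by
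multiple poles of the numerators. By Stirling's formula, $\pm geE_n$ is
a gamma quotient of order $Z_n+2$.

\subsection{The exponential cases}

In case (II) put $(X,Y)=(x,y)$. In case (III) put $(X,Y)=(1/x,y/x)$ and
$a=1-b$. Then $H=X^aY^be^{-X-Y}$ in both cases. By Euler's integral, the
double integral in~\eqref{eq:Fubini} with
$\eta=X^iY^j(c_1\,d\log X+c_2\,d\log Y)$ equals, up to a fixed sign,
\[
(c_1j-c_2i)\,H_c^{-s}\,\Gamma(as+i)\Gamma(bs+j)\,s^{-s-i-j-1}.
\]

In case (II) the forms $\omega/(xy)$ are spanned by $x^iy^jd\log x$ with
$i\geq0$, $j\geq-1$, $i+j\leq n-1$, and by the symmetric forms. After we
remove the factor $H_c^{-s}\Gamma(as-1)\Gamma(bs-1)s^{-s-n}$, there
remain multiples of
\[
(as-1)_{i+1}(bs-1)_{j+1}\,s^{n-1-i-j}.
\]
These polynomials have degree $n+1$ and are divisible by $se(s)$, where
now $e=\gcd(as-1,bs-1)$. Those with $j=-1$ and $1\leq i\leq n$ vanish to
distinct orders at $0$, so they span $s(as-1)\mathcal P_{n-1}$. By
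symmetry we also obtain $s(bs-1)\mathcal P_{n-1}$. The whole span is
therefore $se\,\mathcal P_{Z_n}$.

In case (III) the forms $\omega/(x^2y)$ are spanned by the forms
$X^iY^jd\log X$ with $j\geq-1$, $i+j\leq1$, and the forms
$X^iY^jd\log(Y/X)$ with $j\geq0$, $i+j\leq2$. In both families
$i\geq2-n$. After we remove the factor
$H_c^{-s}\Gamma(as+2-n)\Gamma(bs-1)s^{-s-3}$, there remain multiples of
\[
(as+2-n)_{i+n-2}(bs-1)_{j+1}\,s^{2-i-j}\in s\mathcal P_n .
\]
For $i=2-n$ and $j=-1,1,2,\ldots,n$ they occur with nonzero
coefficients and vanish at $0$ to the orders $n+1,n,\ldots,1$. So the
span is $s\mathcal P_n$.

In both cases the removed factor, multiplied by $se(s)$ or by $s$, is a
gamma quotient of order $Z_n+2$ of the second kind in
Definition~\ref{def:gamma}. This proves Proposition~\ref{prop:space}.

\section{Positivity of the Wronskians}\label{sec:positive}

By Lemma~\ref{lem:gamma} and~\eqref{eq:lower}, Theorem~\ref{thm:W} is a
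consequence of the following result.

\begin{proposition}\label{prop:positive}
If $f\in\mathcal C_m$, then $\epsilon_{m+1}\Delta_{m+1}(f)>0$ on
$(0,\infty)$.
\end{proposition}

\begin{proof}
We use induction on $m$. The argument includes the case $m=0$, where
the polynomial $p$ below equals $1$ and no hypothesis is needed. For
$0\leq\gamma\leq1$ define $f_\gamma$ by
\[
\widehat f_\gamma(s)=\frac{\Phi(s)^\gamma}{(s-x_1)\cdots(s-x_m)}.
\]
For $m=0$ we understand $f_0=0$ on $(0,\infty)$. Then $f_1=f$, and
$f_\gamma\in\mathcal C_m$ for $\gamma>0$. Write $\Delta_j$ for
$\Delta_j(f_\gamma)$. By~\eqref{eq:lower} and the induction hypothesis,
\begin{equation}\label{eq:IH}
\epsilon_j\Delta_j>0\qquad(j\leq m,\ t>0,\ \gamma>0).
\end{equation}

Suppose that $\Delta_{m+1}=0\neq\Delta_m$ at some point $(t,\gamma)$.
The kernel of the symmetric matrix $(f_\gamma^{(i+j)})_{0\leq i,j\leq m}$
is then spanned by the coefficient vector $(p_i)$ of a monic polynomial
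$p$ of degree $m$, and the adjugate matrix is $\Delta_m\cdot(p_ip_j)$.
With $p$ held fixed, we get at that point
\begin{equation}\label{eq:variation}
\partial_\gamma\Delta_{m+1}
 =\Delta_m\cdot p(\partial_t)^2\,\partial_\gamma f_\gamma .
\end{equation}

\emph{Step 1: the edges $t=0$ and $\gamma=0$.}
Formula~\eqref{eq:origin} holds for $f_\gamma$ with $\mu=m+\beta\gamma$
and with $g$ smooth in $(t,\gamma)$. Hence
\[
A(t,\gamma)=\epsilon_{m+1}\,t^{(m+1)(1-\beta\gamma)}\Delta_{m+1}
\]
is smooth on $[0,\infty)\times[0,1]$. Vandermonde's determinant gives
\[
A(0,\gamma)=\epsilon_{m+1}
 \det\left(\frac1{\Gamma(\mu-i-j)}\right)_{0\leq i,j\leq m}
 =\prod_{j=0}^m\frac{j!}{\Gamma(j+\beta\gamma)}.
\]
This is positive for $\gamma>0$ and has a simple zero at $\gamma=0$.

The function $f_0$ is annihilated by $p(\partial_t)$ with
$p(s)=\prod_j(s-x_j)$. So $A(t,0)=0$, and Liouville's formula gives
$\Delta_m(f_0)=\epsilon_me^{(x_1+\cdots+x_m)t}$. The transform of
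$p(\partial_t)f_\gamma$ is $\Phi^\gamma$. By~\eqref{eq:origin}, the
$\gamma$-derivative of $p(\partial_t)f_\gamma$ at $\gamma=0$ is
$\beta/t+\rho=\ell$. Thus~\eqref{eq:variation} yields
\[
\partial_\gamma\Delta_{m+1}\big|_{\gamma=0}
 =\Delta_m(f_0)\int_{-\infty}^{x_m}p(x)\varphi(x)e^{xt}\,dx .
\]
Since $\beta>0$, the function $\varphi$ is positive on a set of positive
measure. So the right side has the sign
$(-1)^m\epsilon_m=\epsilon_{m+1}$. We conclude that $A/\gamma$ is
continuous on $[0,\infty)\times[0,1]$ and positive on both edges.

Assume that the proposition fails. Then $A/\gamma$ has a zero in some
rectangle $[0,T]\times[0,1]$. Choose such a zero $(t_0,\gamma_0)$ with
$\gamma_0$ minimal, and then with $t_0$ minimal. Both coordinates are
positive, and
\begin{equation}\label{eq:firstzero}
\epsilon_{m+1}\,\partial_\gamma\Delta_{m+1}(t_0,\gamma_0)\leq0 .
\end{equation}
From now on $\gamma=\gamma_0$, and $p$ is the polynomial attached to
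this point. Put $u=p(\partial_t)f_\gamma$. By the definition of $p$,
\begin{equation}\label{eq:flat}
u(t_0)=u'(t_0)=\cdots=u^{(m)}(t_0)=0 .
\end{equation}

\emph{Step 2: the signs of $p$ and $u$.}
The polynomial $p$ is the monic orthogonal polynomial of degree $m$ for
the moments $f_\gamma^{(j)}(t_0)$. Its classical determinant formula is
\[
p(x)=\frac{\Delta_m(xf_\gamma-f_\gamma')}{\Delta_m(f_\gamma)}(t_0).
\]
By~\eqref{eq:lower} and the induction hypothesis,
\begin{equation}\label{eq:psign}
(-1)^mp(x)>0\qquad(x\leq x_m).
\end{equation}

Next put $v_j=W(f_\gamma,\ldots,f_\gamma^{(j-1)},u)$, so that $v_0=u$
and $v_m=\Delta_{m+1}$. On $(0,t_0)$ the function $v_m$ has the sign
$\epsilon_{m+1}$. For $j<m$ we have $v_j(t_0)=0$ by~\eqref{eq:flat},
and~\eqref{eq:Jacobi} gives
\[
(v_j/\Delta_{j+1})'=\Delta_jv_{j+1}/\Delta_{j+1}^2 .
\]
Integrating from $t_0$ and using~\eqref{eq:IH}, we find
$\operatorname{sgn}v_j=-\epsilon_j\epsilon_{j+1}\operatorname{sgn}v_{j+1}$
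on $(0,t_0)$. Hence $u$ has the sign
$(-1)^m\epsilon_m\epsilon_{m+1}=1$ there:
\begin{equation}\label{eq:usign}
u(t)>0\qquad(0<t<t_0).
\end{equation}

\emph{Step 3: the contradiction.}
The function $u$ is integrable at $0$, and
$\partial_\gamma\widehat u=(\widehat\rho-\beta\log s)\widehat u$.
Therefore
\[
\partial_\gamma u=\beta\,\partial_t\bigl((\log t+C_E)*u\bigr)+\rho*u,
\]
where $C_E$ is Euler's constant. We claim that
\begin{equation}\label{eq:key}
\bigl(p(\partial_t)\partial_\gamma u\bigr)(t_0)
 =\int_0^{t_0}\bigl(p(\partial_t)\ell\bigr)(\tau)\,u(t_0-\tau)\,d\tau .
\end{equation}
To see this, split $u$ by a smooth cutoff into a part vanishing near
$t_0$ and a part supported near $t_0$. For the first part all
derivatives may be put on the kernel, which is $\ell$. For the second
part, put them on the function and then integrate by parts over
$\tau>\delta$. By~\eqref{eq:flat}, the boundary terms are
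$O(\delta|\log\delta|)$ and the integrand in~\eqref{eq:key} is bounded
near $\tau=0$. Letting $\delta\to0$ proves the claim.

Combining \eqref{eq:variation}, \eqref{eq:key} and~\eqref{eq:ell}, we
arrive at
\[
\partial_\gamma\Delta_{m+1}(t_0,\gamma_0)
 =\Delta_m\int_0^{t_0}\!\!\int_{-\infty}^{x_m}
   p(x)\varphi(x)e^{x\tau}u(t_0-\tau)\,dx\,d\tau .
\]
By \eqref{eq:IH}, \eqref{eq:psign} and~\eqref{eq:usign}, this number is
nonzero and has the sign $\epsilon_{m+1}$. This
contradicts~\eqref{eq:firstzero}.
\end{proof}

\section{A Chebyshev system for the reversible centers}\label{sec:rev}

In this section we place the generating functions of~\eqref{eq:Loud}
in the span of a four-term ECT-system. We fix $F$ with $|F|<1/2$ and let
$D\geq D_0:=\max(0,-F)$. Primes denote derivatives with respect to $D$,
and Wronskians are taken with respect to $h$.

\subsection{Two vector fields}

Put $\zeta=x-1$, $q=\zeta(1-D\zeta)$ and $m=(1-D\zeta)^2$. The periodic
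orbits are the ovals
\[
y^2=2x^{2F}\bigl(h-U(x)\bigr),\qquad U(x)=\int_1^xq\,x^{-2F-1}dx,
\qquad 0<h<h_s(D).
\]
Let $\Omega=\{(h,D):D\geq D_0,\ 0<h<h_s(D)\}$. Write
$\av{\phi}=\oint\phi\,x^{-2F-2}dx$, with the orientation for which
$\av y>0$. We abbreviate
\begin{gather*}
S=D+F,\qquad T=D+1-F,\qquad L=5D+3F-1,\\
Y=D(D+1),\qquad P=SY,\qquad\kappa=Y+(2F-1)S .
\end{gather*}
Then $T>0$ and $S,Y\geq0$, and $P$ vanishes only at $D=D_0$. Define
\[
X_1=T\partial_D+h\partial_h,\qquad
X_2=(1-2\kappa h)\partial_h-2P\partial_D .
\]
A direct computation, using $P'=\kappa+2ST$, gives
\begin{gather}
X_2X_1=X_1X_2+X_2+2P'X_1,\label{eq:comm}\\
2PX_1+TX_2=J\partial_h,\qquad J=T+2F(1-F)(1-2F)h .\label{eq:J}
\end{gather}
At fixed $x$ we have
\begin{equation}\label{eq:Xy}
X_1y^2=y^2+\zeta^2,\qquad X_2y^2=2m+4Sq-2\kappa y^2 .
\end{equation}
Indeed, the two sides of each identity agree at $x=1$, where $y^2=2h$,
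and have the same image under $x\partial_x-2F$, which sends $y^2$ to
$-2q$.

\begin{lemma}\label{lem:geometry}
The function $h/T$ is constant along $X_1$ and strictly increasing along
$X_2$ in $\Omega$. Backward orbits of $X_1$ stay in $\Omega$ until they
reach $D=D_0$, and backward orbits of $X_2$ stay in $\Omega$ until they
reach $h=0$. Each point of $\Omega$ with $D>D_0$ lies in a compact
subset of $\Omega\cup\{h=0\}$ which contains these two orbit segments
for all of its points.
\end{lemma}

\begin{proof}
Let $D>D_0$, and evaluate~\eqref{eq:Xy} at the saddle $x=1+1/D$, $y=0$.
We see that the critical curve $h=U(1+1/D)$ is an orbit of $X_2$, that
$X_1$ crosses it upwards, and, by~\eqref{eq:J}, that $J>0$ on it. The
limit $U(0+)$ is infinite if $F\geq0$, and it is the zero of $J$ if
$F<0$. So it exceeds the critical value, and $h_s=U(1+1/D)$. For
$D=D_0$, the range of $h$ is given by $h>0$ and $J>0$.

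Thus $J>0$ on $\Omega$. Since $X_1(h/T)=0$ and $X_2(h/T)=J/T^2$, the
first assertion follows, as does the assertion on orbits of $X_1$.
Along an orbit of $X_2$ with $D>D_0$ we have
$(\log(h_s-h))'=\kappa/P$. This is positive for large $D$, while
$h_s\to0$ as $D\to\infty$. So the backward orbit reaches $h=0$ at a
finite value of $D$. On $D=D_0$ the field $X_2$ is a positive multiple
of $\partial_h$.

By~\eqref{eq:J}, each field crosses the orbits of the other upwards.
Hence the region bounded by $h=0$, $D=D_0$ and the two backward orbits
of the given point is the required compact set.
\end{proof}

\subsection{A chain of integrals}

Put $k=\av{y^3}/3$ and $G=X_1k-2k$. By~\eqref{eq:Xy} and integration by
parts, using $q=Fy^2-xyy_x$,
\begin{equation}\label{eq:parts}
\av{y\zeta^2}=2G+k,\quad \av{yq}=(F-1)k,\quad
\av{q\phi/y}=\av{y(x\phi_x-(F+1)\phi)}
\end{equation}
for every polynomial $\phi(x)$. Also by~\eqref{eq:Xy},
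\[
2X_2G=\av{(\zeta^2-y^2)(m+2Sq-\kappa y^2)/y}.
\]
The last formula in~\eqref{eq:parts}, with $\phi=q+2S\zeta^2$, turns the
right side into
\[
(2D+F)\av{y\zeta}+\bigl((1-F)D+3F-4F^2\bigr)\av{y\zeta^2}+3\kappa k .
\]
Since $\zeta=q+D\zeta^2$, we obtain the hyperbolic system
\begin{equation}\label{eq:PDE}
X_1k=2k+G,\qquad X_2G=\alpha G+\tfrac12SL\,k,
\end{equation}
where $\alpha=2D^2+D+3F-4F^2$. The coefficient $L$ may change sign. We
remove this obstacle by a Darboux transformation followed by steps of
Laplace's cascade method~\cite{Darboux}. Put
\begin{gather*}
\beta=\alpha-2P',\qquad w=\frac{S^2D}T,\qquad
\lambda=\alpha+2Y-\frac{SD(5D-F+4)}T,\\
H_0=\tfrac12T(5D-3F+6)>0,\qquad
H_1=\tfrac12\bigl(35Y+3(2-F)(1+F)\bigr)>0 .
\end{gather*}
Let $u_3$ solve $X_2u_3=\lambda u_3+k$ with $u_3=0$ on $h=0$. By
Lemma~\ref{lem:geometry} it is analytic on $\Omega\cup\{h=0\}$. Define
\begin{align*}
u_1&=X_2k-\beta k,& u_0&=X_2u_1-(\beta-2P'-2PH_0'/H_0)u_1,\\
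u_2&=k-wu_3,& u_4&=X_1u_3-3u_3,
\end{align*}
and $u_5=X_1u_4-(4+TH_1'/H_1)u_4$.

\begin{lemma}\label{lem:chain}
The following statements hold.
\begin{enumerate}
\item $G=\frac12SL\,u_3+wu_4$.
\item $X_1u_1=u_1+H_0k$ and $X_1u_2=2u_2-\frac12STu_3$. Moreover,
$X_1u_0$ is a combination of $u_0$ and $u_1$ with coefficients
depending on $D$.
\item For $1\leq j\leq5$ we have $X_2u_j=A_j(D)u_j+B_j(D)u_{j-1}$ with
$B_j>0$.
\item For $0\leq j\leq5$ the function $u_j/h^j$ is analytic and positive
on $\Omega\cup\{h=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following identities, which are checked by expansion:
\begin{gather*}
X_2w=w(\beta-w-\lambda),\qquad (Tw)'=\tfrac12S(L+T),\\
T\lambda+6P=(D+1)TL+(1-F)(1-4F^2),\\
H_1=(T\lambda+6P)'+\tfrac12SL=5(D+1)T+\tfrac12L(5D-F+4),\\
H_0=\tfrac12SL-4P'-(T\beta)'.
\end{gather*}

(1) By~\eqref{eq:comm},
\begin{equation}\label{eq:u4}
X_2u_4=(\lambda+2P')u_4+(T\lambda+6P)'u_3+G .
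\end{equation}
Together with~\eqref{eq:PDE}, this shows that
$R=G-\frac12SLu_3-wu_4$ satisfies $X_2R=(\alpha-w)R$. Since $R=0$ on
$h=0$, it vanishes identically.

(2) The formula for $X_1u_1$ follows from~\eqref{eq:comm}
and~\eqref{eq:PDE}, and the formula for $X_1u_2$ from (1).
Applying~\eqref{eq:comm} again gives
\[
X_1X_2u_1=(H_0-2P')u_1+(\beta-2P'-2PH_0'/H_0)H_0k ,
\]
so the terms containing $k$ cancel in $X_1u_0$.

(3) For $j=1$ and $j=3$ this holds by definition, with $B_j=1$. The
formula for $X_2w$ gives $X_2u_2=(\beta-w)u_2+u_1$. By (1)
and~\eqref{eq:u4},
\[
X_2u_4=(\lambda+2P'+w)u_4+H_1u_3 .
\]
One more use of~\eqref{eq:comm} gives the relation for $j=5$, with
\[
B_5=2H_1+\tfrac12ST+2(TP)''+2\bigl(TPH_1'/H_1\bigr)' .
\]
Here $TP$ is a product of four nonnegative increasing affine functions
of $D$, so it is convex. The function $TPH_1'/H_1$ is the product of the
nonnegative increasing functions $ST$, $H_1'$ and $Y/H_1$. Hence
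$B_5>0$.

(4) From~\eqref{eq:Xy} and~\eqref{eq:parts} we get
\begin{equation}\label{eq:u1}
u_1=\av{ym}+Yk,\qquad
X_2\av{ym}=\av{m^2/y}-\bigl(\kappa+2S(2D+F+1)\bigr)\av{ym}.
\end{equation}
Consequently,
\[
u_0=\av{m^2/y}+6Y\av{ym}+3Y^2k+2P(H_0'/H_0)u_1 ,
\]
which is positive, also at $h=0$. The functions $u_1,\ldots,u_5$ vanish
on $h=0$. Integrating (3) along $X_2$ proves the assertion.
\end{proof}

\subsection{The boundary and the first-zero argument}

Write $W_{ij}=W(u_i,\ldots,u_j)$. By Lemma~\ref{lem:chain}(4), the
quotient $W_{ij}/h^{i(j-i+1)}$ is analytic and positive at $h=0$.

\begin{lemma}\label{lem:boundary}
$W_{01}$, $W_{13}$ and $W_{14}$ are positive on $\Omega\cap\{D=D_0\}$.
\end{lemma}

\begin{proof}
On this line $P=w=0$. Put $t=|\log(1-2\kappa h)|$ if $F\neq0$, and $t=h$
if $F=0$. Then $t$ ranges over $(0,\infty)$, and $X_2$ is a positive
constant multiple of $\partial_t$. By Lemma~\ref{lem:chain}(3), the
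three Wronskians are nonvanishing multiples of $\Delta_2(u_1)$,
$\Delta_3(u_3)$ and $\Delta_4(u_4)$, computed in $t$. Up to positive
constants,
\[
k=\int(h-U)_+^{3/2}x^{F-2}\,dx,
\]
and $u_1=(X_2-\beta)k$, $(X_2-\lambda)u_3=k$,
$(X_2-\lambda-2P')u_4=u_3$. We compute $\widehat k$ by integrating first
in $t$ and then in $x$. The sign $\doteq$ means equality up to a factor
$C_0C^s$ with $C_0,C>0$.

If $F>0$, then $D=0$ and $1-2\kappa U=x^{-2F}(2Fx+1-2F)$. Two beta
integrals give
\[
\widehat k\doteq
\frac{\Gamma(2Fs-2F-1)\,\Gamma\bigl((1-2F)s+2F-\frac12\bigr)}{\Gamma(s+1)}.
\]
The transforms of $u_1,u_3,u_4$ arise by shifting the argument of the
second gamma factor by $1,-1,-2$, respectively.

If $F<0$, then $D=-F$ and $1-2\kappa U=x^{2D}m$. Two beta integrals and
the duplication formula give
\[
\widehat k\doteq
\frac{\Gamma(s)\Gamma(s+2)\Gamma(2Ds+2D-1)}{\Gamma((2D+2)s+2D+3)}.
\]
The transforms of $u_1,u_3,u_4$ arise on multiplying by $s+2$, $1/s$ and
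$1/(s(s-1))$.

If $F=0$, then $U=x-1-\log x$ and
$\widehat k\doteq\Gamma(s-1)s^{-s-3/2}$. The three multipliers are $s$,
$1/s$ and $1/s^2$.

In each case $\widehat u_j$ is a gamma quotient of order $j+1$ for
$j=1,3,4$. By Theorem~\ref{thm:W} the three Wronskians do not vanish,
and they are positive near $h=0$.
\end{proof}

\begin{proposition}\label{prop:rev}
For each $D\geq D_0$, the tuple $(u_1,u_2,u_3,u_4)$ is an ECT-system on
$(0,h_s)$.
\end{proposition}

\begin{proof}
The commutators $[\partial_h,X_1]$ and $[\partial_h,X_2]$ are multiples
of $\partial_h$ by functions of $D$. So each field acts on a Wronskian by
the Leibniz rule, up to a multiple of that Wronskian. We record two
consequences of~\eqref{eq:Plucker} for $0\leq i<j\leq4$, assuming that
all $W_{i'j'}$ with $j'-i'<j-i$ are positive on $\Omega$.

First, by Lemma~\ref{lem:chain}(3), the ratio
$r=W_{i+1,j+1}/W_{i+1,j}$ satisfies
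\begin{equation}\label{eq:down}
X_2r=A(D)\,r+B_{i+1}\frac{W_{ij}\,W_{i+2,j+1}}{W_{i+1,j}^2}
\end{equation}
for some function $A$, and $r=0$ on $h=0$. Hence $W_{i+1,j+1}>0$ at a
point whenever $W_{ij}>0$ at all earlier points of its $X_2$-orbit.
Second, at a zero of $W_{ij}$,
\begin{equation}\label{eq:atzero}
W(u_i,\ldots,u_{j-1},u_{j+1})
 =\frac{W_{i,j-1}\,W_{i+1,j+1}}{W_{i+1,j}} .
\end{equation}

We now show in turn that $W_{01}$, $W_{13}$ and $W_{14}$ are positive on
$\Omega$. After each step, \eqref{eq:down} gives positivity of the
Wronskians of the same size with larger indices. Together with
Lemma~\ref{lem:chain}(4), this covers all the smaller Wronskians that
occur in~\eqref{eq:down} and~\eqref{eq:atzero} at the next step, and
only these are needed.

Suppose that the Wronskian $W_{ij}$ under consideration has a zero. By
Lemma~\ref{lem:boundary}, this zero has $D>D_0$. Consider the zeros with
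$h>0$ in the compact set given by Lemma~\ref{lem:geometry}. They stay
away from $h=0$ and from $D=D_0$. Choose one with $h/T$ minimal, and
then with $D$ minimal. Then $W_{ij}>0$ at all earlier points of both
orbits through it. In particular, $X_1W_{ij}\leq0$ there.

For $(i,j)=(1,3)$ or $(1,4)$, Lemma~\ref{lem:chain}(2) and the
definitions of $u_4,u_5$ show that at this point
\[
X_1W_{1j}=W(u_1,\ldots,u_{j-1},u_{j+1}).
\]
This is positive by~\eqref{eq:down} and~\eqref{eq:atzero}, a
contradiction. For $(i,j)=(0,1)$ we get $X_1W_{01}=H_0W(u_0,k)$. Since
$X_2k=\beta k+u_1$, formulas~\eqref{eq:down} and~\eqref{eq:atzero} hold
with $k$ in place of $u_2$, and we reach the same contradiction.

Thus $W_{11},W_{12},W_{13},W_{14}$ are positive, and
Lemma~\ref{lem:ECT} applies.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Lotka--Volterra centers}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
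By Proposition~\ref{prop:space}, the space $\mathcal M_n$ has the basis
$f,f',\ldots,f^{(Z_n)}$, where $\widehat f$ is a gamma quotient of order
$Z_n+2$. By Theorem~\ref{thm:W}, the Wronskians
$\Delta_1(f),\ldots,\Delta_{Z_n+1}(f)$ do not vanish on $(0,\infty)$. So
the basis is an ECT-system by Lemma~\ref{lem:ECT}. The bound $Z_n$ is
attained, because any $Z_n$ linear conditions on $\mathcal M_n$ have a
nonzero solution. Finally, $Z_n\leq n$, with equality in case (I) for
distinct irrational exponents.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cycles}]
Some nonzero $M\in\mathcal M_n$ vanishes on the given orbits. By
Theorem~\ref{thm:main} these zeros are simple, so each yields a
hyperbolic limit cycle.
\end{proof}

\subsection{Cyclicity of the reversible centers}

\begin{proof}[Proof of Theorem~\ref{thm:rev}]
The centers in $\mathcal U$ belong only to the reversible component.
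For such centers, Iliev's theorem~\cite[Theorems~1 and~2]{Iliev} (see
also~\cite[Eq.~(3.2)]{GGI}) bounds the cyclicity by the maximal number
of zeros, counted with multiplicity, of the nonzero functions
\[
I(h)=\av{(\mu_0+\mu_1x+\mu_2x^2)\,y},\qquad 0<h<h_s .
\]
Each of these is the first Melnikov function of a quadratic
perturbation.

The polynomials $m,q,\zeta^2$ form a basis of the quadratic
polynomials. By~\eqref{eq:parts} and~\eqref{eq:u1}, the functions $I$
are therefore the combinations of $u_1$, $k$ and $G$. Since
$k=u_2+wu_3$ and $G=\frac12SLu_3+wu_4$, Proposition~\ref{prop:rev} shows
that $I$ has at most three zeros.

At a point of $\mathcal U$ with $L=0$ we have $G=wu_4>0$. At nearby
points with $L<0$, the function $G$ is still positive for some $h$, but
it is negative for small $h$. The functions $G$, $k$ and $u_1$ vanish at
$h=0$ to the orders $3$, $2$ and $1$. Hence $G+\delta_1k-\delta_2u_1$
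changes sign three times when $0<\delta_2\ll\delta_1\ll1$. By the upper
bound these zeros are simple, and they give three limit cycles.
\end{proof}

\end{document}
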